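\documentclass{amsart}
\usepackage{amssymb}
\title[Generalised Mycielski graphs and the coindex]{A short proof that
generalised Mycielski graphs measure the coindex of the box complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\coind}{\mathrm{coind}}
\newcommand{\boco}[1]{\mathrm{B}(#1)}

\begin{document}

\begin{abstract}
Simons, Tardif and Wehlau showed that $\coind(\boco{H})+2$ is the largest
$k$ for which a generalised Mycielski graph of the class $\mathcal{K}_k$
admits a homomorphism to $H$. We prove this directly from the definition of
the box complex $\boco{H}$, with no auxiliary complex and no homotopy
equivalence. We also give a short proof of their application, a polynomial
time test which certifies either $\coind(\boco{H})+2\leq 3$ or
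$\chi(H)\geq 4$.
\end{abstract}

\maketitle
{\small \noindent{\bf Keywords:}
Box complexes, coindex, generalised Mycielski graphs, graph homomorphisms
\newline \noindent {\em AMS 2020 Subject Classification:} 05C15.}
\smallskip

\section{Introduction}

A {\em biclique} of a finite graph $H$ is an ordered pair $(A,B)$ of
nonempty sets of vertices such that every vertex of $A$ is adjacent to
every vertex of $B$. Its {\em simplex} consists of the pairs $z=(x,y)$ of
nonnegative vectors in $\mathbb{R}^{V(H)}$ such that $x$ is supported in
$A$, $y$ is supported in $B$, and $\|x\|+\|y\|=1$. (All norms in this note
are $\ell_1$-norms.) The union of these simplices is the geometric
realisation of the {\em box complex} $\boco{H}$ of \cite{mz}. It carries
the involution $z=(x,y)\mapsto\overline{z}=(y,x)$. Let $S_d$ be the sphere
$\{s\in\mathbb{R}^{d+1}:\|s\|=1\}$. A {\em $\mathbb{Z}_2$-map} of $S_d$ to
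$\boco{H}$ is a continuous map $f$ with $f(-s)=\overline{f(s)}$, and the
{\em coindex} $\coind(\boco{H})$ is the largest $d$ for which there is one.

The inequality $\chi(H)\geq\coind(\boco{H})+2$ is one of the topological
bounds that grew out of Lov\'asz' proof of the Kneser conjecture
\cite{lovasz}. Simons, Tardif and Wehlau expressed its right side in terms
of the classes $\mathcal{K}_k$ of generalised Mycielski graphs, defined in
Section~\ref{gmg}.

\begin{theorem}[{\cite[Corollary 3]{stw}}]\label{main}
Let $H$ be a graph and $k\geq 2$. There is a $\mathbb{Z}_2$-map of
$S_{k-2}$ to $\boco{H}$ if and only if some graph in $\mathcal{K}_k$ admits
a homomorphism to $H$. Thus, if $H$ has an edge, $\coind(\boco{H})+2$ is
the largest $k$ for which such a homomorphism exists.
\end{theorem}

The proof in \cite{stw} assembles several results. Simonyi and Tardos
\cite{st} characterised the coindex by homomorphisms from Borsuk graphs.
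They work with the hom space of $H$, so a comparison of that space with
$\boco{H}$ \cite{mz} is also involved. A lemma of \cite{stw} then maps
generalised Mycielski graphs into Borsuk graphs. The converse rests on
Csorba's theorem \cite{csorba} that the generalised Mycielski construction
suspends the box complex up to $\mathbb{Z}_2$-homotopy equivalence.
Dochtermann and Schultz \cite{ds} have an analogous characterisation by
spherical graphs, based on simplicial approximation.

Our proof uses none of these results. In one direction, we send each point
$(x,y)$ of $\boco{H}$ to a vertex where $x$ is largest
(Lemma~\ref{round}). This one rule replaces both the theorem of Simonyi and
Tardos and the change of complex. In the other direction, we slide the two
sides of a biclique alternately from the apex of the cone to its base
(Lemma~\ref{slide}). This replaces Csorba's theorem. The same sliding,
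applied to a sum of arcs, gives the application to signature systems
(Theorem~\ref{system}) without the exponential graphs and free groups of
\cite{stw}.

Both theorems are due to Simons, Tardif and Wehlau, and several ideas in
the proofs have precedents. Lemma~\ref{place} is \cite[Lemma 2]{stw} (see
also \cite{ms}), with the round sphere replaced by the cross-polytope so
that the estimate becomes linear. Lemma~\ref{round} plays the part of the
Borsuk graph lemma of \cite{st}. The conclusion of Lemma~\ref{slide} is a
weak form of the suspension theorems of Stiebitz (see \cite{gjs,matousek})
and Csorba, and moving one side of a biclique at a time is a familiar way
to produce homotopies (compare \cite{dochtermann}). Proposition~\ref{null}
is the abelian form of a level-by-level computation in \cite{stw2}. The
last step of Theorem~\ref{system} is the standard winding number argument,
used for instance in \cite{ks}.

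\section{Generalised Mycielski graphs}\label{gmg}

For $n\geq 1$, let $\mathbb{P}_n$ be the path $0,1,\ldots,n$ with a loop
added at $0$. All other graphs are loopless. The {\em cone} $M_n(G)$ is
obtained from $V(G)\times\{0,\ldots,n\}$ by joining $(u,i)$ to $(v,j)$
whenever $[u,v]\in E(G)$ and $[i,j]\in E(\mathbb{P}_n)$, and then merging
all the vertices $(u,n)$ into a single vertex, the {\em apex}. The class
$\mathcal{K}_k$ consists of the graphs obtained from $K_2$ by taking $k-2$
cones in succession, of arbitrary heights. We write $M_n^d(K_2)$ for the
member of $\mathcal{K}_{d+2}$ in which all $d$ heights equal $n$.

\begin{lemma}\label{round}
Let $H$ have $m$ vertices. There is a map $c:\boco{H}\rightarrow V(H)$ such
that $c(z)$ and $c(z')$ are adjacent whenever
$\|z-\overline{z'}\|<1/(m+1)$.
\end{lemma}

\begin{proof}
Given $z=(x,y)$, choose a biclique $(A,B)$ whose simplex contains $z$, and
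let $c(z)$ be a vertex of $A$ at which $x$ is largest. Then $c(z)$ is
adjacent to every vertex in the support of $y$.

Let $z'=(x',y')$, and suppose that $c(z)$ and $c(z')$ are not adjacent.
Then $y'$ vanishes at $c(z)$, so the largest entry of $x$ is at most
$\|x-y'\|$. Hence $\|x\|\leq m\|x-y'\|$, and symmetrically
$\|x'\|\leq m\|y-x'\|$. Therefore
$$
1=\|x\|+\|y\|\leq\|x\|+\|x'\|+\|y-x'\|\leq(m+1)\|z-\overline{z'}\|.
\qedhere
$$
\end{proof}

\begin{lemma}\label{place}
There is a map $p:V(M_n^d(K_2))\rightarrow S_d$ such that
$\|p(u)+p(v)\|\leq 2d/n$ for every edge $[u,v]$.
\end{lemma}

\begin{proof}
For $d=0$, send the vertices of $K_2$ to $1$ and $-1$. Given $p$ on
$M_n^d(K_2)$, put
$$
p'(u,i)=\bigl((1-\tfrac{i}{n})\,p(u),\ (-1)^i\tfrac{i}{n}\bigr)\in S_{d+1}.
$$
This is well defined at the apex. For an edge $[u,v]$ we have
$p'(u,0)+p'(v,0)=(p(u)+p(v),0)$ and
$$
p'(u,i)+p'(v,i+1)=
\bigl((1-\tfrac{i}{n})(p(u)+p(v))-\tfrac{1}{n}\,p(v),\ \pm\tfrac{1}{n}\bigr).
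$$
Both have norm at most $2d/n+2/n$.
\end{proof}

For the converse we use the following sequence of arcs of $\mathbb{P}_n$,
which we call the {\em staircase}:
$$
(n,n-1),\ (n-2,n-1),\ (n-2,n-3),\ \ldots,\ (0,0).
$$
Each step replaces the larger coordinate $\ell$ by $\max\{\ell-2,0\}$.
Thus consecutive arcs agree in one coordinate.

\begin{lemma}\label{slide}
If there is a $\mathbb{Z}_2$-map $f:S_d\rightarrow\boco{G}$, then there is
a $\mathbb{Z}_2$-map of $S_{d+1}$ to $\boco{M_n(G)}$.
\end{lemma}

\begin{proof}
For an arc $(i,j)$ of $\mathbb{P}_n$, let $f_{i,j}(s)$ be obtained from
$f(s)=(x,y)$ by moving each weight $x(u)$ to $(u,i)$ and each weight $y(v)$
to $(v,j)$. Weights that arrive at the apex are added. Let $(i,j)$ and
$(i',j')$ be consecutive arcs of the staircase. If $f(s)$ lies in the
simplex of $(A,B)$, then $(A\times\{i,i'\},B\times\{j,j'\})$ is a biclique
of $M_n(G)$ whose simplex contains both $f_{i,j}(s)$ and $f_{i',j'}(s)$.
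So $f_{i,j}$ and $f_{i',j'}$ are maps of $S_d$ to $\boco{M_n(G)}$, joined
by the straight-line homotopy.

The image of $f_{n,n-1}$ lies in a single simplex, that of the apex and its
neighbourhood. Hence $f_{0,0}$ is homotopic to a constant, and so extends
from the equator $S_d$ to a continuous map $F$ on the upper hemisphere of
$S_{d+1}$. Define $F$ on the lower hemisphere by $F(-s)=\overline{F(s)}$.
The two definitions agree on the equator, since $f_{0,0}$ is a
$\mathbb{Z}_2$-map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $d=k-2$ and $m=|V(H)|$. Let $f:S_d\rightarrow\boco{H}$ be a
$\mathbb{Z}_2$-map. By uniform continuity, for all large $n$ the inequality
$\|s+t\|\leq 2d/n$ implies
$$
\|f(s)-\overline{f(t)}\|=\|f(s)-f(-t)\|<1/(m+1).
$$
By Lemmas~\ref{round} and~\ref{place}, $c\circ f\circ p$ is then a
homomorphism of $M_n^d(K_2)$ to $H$.

Conversely, let $h$ be a homomorphism of some $G\in\mathcal{K}_k$ to $H$.
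Any point of $\boco{K_2}$ gives a $\mathbb{Z}_2$-map of $S_0$ to
$\boco{K_2}$. Applying Lemma~\ref{slide} $d$ times yields a
$\mathbb{Z}_2$-map of $S_d$ to $\boco{G}$. Since $h$ sends bicliques to
bicliques, moving all weights along $h$ turns it into a $\mathbb{Z}_2$-map
of $S_d$ to $\boco{H}$.
\end{proof}

\begin{remark}
Theorem~\ref{main} extends to infinite graphs $H$, with the usual weak
topology on $\boco{H}$. Indeed the graphs in $\mathcal{K}_k$ are finite,
and the compact image of a sphere lies in the box complex of a finite
subgraph of $H$.
\end{remark}

\section{Signatures of odd cycles}

Let $A(H)$ be the set of arcs of $H$, two for each edge. In the free
abelian group $\mathbb{Z}^{A(H)}$, let $R(H)$ be the subgroup generated by
the elements
\begin{equation}\label{square}
(u,v)-(w,v)+(w,x)-(u,x),
\end{equation}
where $u,v,w,x$ is a $4$-cycle of $H$. We write $\equiv$ for congruence
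modulo $R(H)$. The expression (\ref{square}) vanishes if $u=w$ or $v=x$, so
it belongs to $R(H)$ for every closed walk $u,v,w,x$ of length~$4$.

Let $C$ be an odd cycle on $\mathbb{Z}_q$. The abelian {\em signature} of a
homomorphism $g:C\rightarrow H$ is the class modulo $R(H)$ of
$$
\sigma(g)=\sum_{t\in\mathbb{Z}_q}\bigl[(g(t),g(t+1))-(g(t+1),g(t))\bigr].
$$

\begin{proposition}\label{null}
Let $h:M_n(C)\rightarrow H$ be a homomorphism, and write $h_i(t)=h(t,i)$.
Then $\sigma(h_0)\equiv 0$.
\end{proposition}

\begin{proof}
For an arc $(i,j)$ of $\mathbb{P}_n$, put
\begin{align*}
\sigma_{i,j}
&=\sum_{t\in\mathbb{Z}_q}\bigl[(h_i(t-1),h_j(t))-(h_i(t+1),h_j(t))\bigr]\\
&=\sum_{t\in\mathbb{Z}_q}\bigl[(h_i(t),h_j(t+1))-(h_i(t),h_j(t-1))\bigr].
\end{align*}
The two sums agree after shifting $t$. Replacing $j$ by another neighbour
of $i$ changes each bracket of the first sum by an element of the form
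(\ref{square}). Replacing $i$ by another neighbour of $j$ does the same to
the second sum. Thus the class of $\sigma_{i,j}$ is constant along the
staircase. Since $h_n$ is constant, the first sum gives $\sigma_{n,n-1}=0$.
Therefore $\sigma(h_0)=\sigma_{0,0}\equiv 0$.
\end{proof}

\section{The signature system of equations}

The {\em signature system} of $H$, introduced in \cite{stw}, has integer
unknowns $N$ and $X_{u,v}$ for $(u,v)\in A(H)$. It consists of the flow,
parity and signature constraints:
\begin{align}
\sum_{v\in N_H(u)}(X_{u,v}-X_{v,u})&=0\qquad(u\in V(H)),\label{flow}\\
\sum_{(u,v)\in A(H)}X_{u,v}-2N&=1,\label{parity}\\
\sum_{(u,v)\in A(H)}(X_{u,v}-X_{v,u})\cdot(u,v)&\equiv 0.\label{sign}
\end{align}
With one more integer unknown for each generator (\ref{square}), the
constraint (\ref{sign}) becomes $|A(H)|$ ordinary linear equations. There
are at most $|V(H)|^4$ generators, and the existence of an integer solution
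to a system of linear equations with integer coefficients can be decided in
polynomial time \cite{kb}. So the signature system is decidable in
polynomial time.

\begin{theorem}[{\cite[Corollary 9 and Proposition 10]{stw}}]\label{system}
If the signature system of $H$ is unsolvable over the integers, then
$\coind(\boco{H})+2\leq 3$. If it is solvable, then $\chi(H)\geq 4$.
\end{theorem}

\begin{proof}
Suppose that $\coind(\boco{H})\geq 2$. Restricting to a subsphere gives a
$\mathbb{Z}_2$-map of $S_2$ to $\boco{H}$. Every cone over $K_2$ is an odd
cycle, so Theorem~\ref{main} provides a homomorphism
$h:M_n(C)\rightarrow H$, where $C$ is a cycle of odd length $2N+1$. Let
$X_{u,v}$ be the number of times that the closed walk $h_0$ traverses the
arc $(u,v)$. Then (\ref{flow}) and (\ref{parity}) hold. The left side of
(\ref{sign}) is $\sigma(h_0)$, so (\ref{sign}) holds by
Proposition~\ref{null}.

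Now suppose that the system has a solution and that
$\kappa:V(H)\rightarrow\mathbb{Z}_3$ is a proper colouring. Let
$\omega(u,v)\in\{1,-1\}$ be congruent to $\kappa(v)-\kappa(u)$ modulo $3$,
and extend $\omega$ linearly to $\mathbb{Z}^{A(H)}$. As
$\omega(v,u)=-\omega(u,v)$, the value of $\omega$ on (\ref{square}) is
$$
\omega(u,v)+\omega(v,w)+\omega(w,x)+\omega(x,u).
$$
This number is even, divisible by $3$ and at most $4$ in absolute value, so
it is $0$. Applying $\omega$ to (\ref{sign}) therefore gives
$2\sum X_{u,v}\,\omega(u,v)=0$. But $\sum X_{u,v}\,\omega(u,v)$ is odd by
(\ref{parity}), a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{csorba} P. Csorba, Fold and Mycielskian on homomorphism complexes,
Contrib. Discrete Math. 3 (2008), 1--8.
\bibitem{dochtermann} A. Dochtermann, Hom complexes and homotopy theory in
the category of graphs, European J. Combin. 30 (2009), 490--509.
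\bibitem{ds} A. Dochtermann, C. Schultz, Topology of Hom complexes and test
graphs for bounding chromatic number, Israel J. Math. 187 (2012), 371--417.
\bibitem{gjs} A. Gy\'arf\'as, T. Jensen, M. Stiebitz, On graphs with
strongly independent color-classes, J. Graph Theory 46 (2004), 1--14.
\bibitem{kb} R. Kannan, A. Bachem, Polynomial algorithms for computing the
Smith and Hermite normal forms of an integer matrix, SIAM J. Comput. 8
(1979), 499--507.
\bibitem{ks} M. Krebs, M. Sankar, Abelian groups without 3-chromatic Cayley
graphs, arXiv:2410.11028.
\bibitem{lovasz} L. Lov\'asz, Kneser's conjecture, chromatic number, and
homotopy, J. Combin. Theory Ser. A 25 (1978), 319--324.
\bibitem{matousek} J. Matou\v{s}ek, {\em Using the Borsuk-Ulam theorem},
Universitext, Springer-Verlag, Berlin, 2003.
\bibitem{mz} J. Matou\v{s}ek, G. Ziegler, Topological lower bounds for the
chromatic number: a hierarchy, Jahresber. Deutsch. Math.-Verein. 106
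(2004), 71--90.
\bibitem{ms} T. M\"uller, M. Stehl\'{\i}k, Generalised Mycielski graphs and
the Borsuk--Ulam theorem, Electron. J. Combin. 26(4) (2019), P4.8.
\bibitem{stw} G. Simons, C. Tardif, D. Wehlau, Generalised Mycielski graphs
and bounds on chromatic numbers, arXiv:1601.04642.
\bibitem{stw2} G. Simons, C. Tardif, D. Wehlau, Topologically
$4$-chromatic graphs and signatures of odd cycles, arXiv:1601.07856.
\bibitem{st} G. Simonyi, G. Tardos, Local chromatic number, Ky Fan's
theorem, and circular colorings, Combinatorica 26 (2006), 587--626.
\end{thebibliography}
\end{document}
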